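\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Short geodesics on random hyperbolic punctured spheres\\ via Cayley's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hide and Thomas proved that the lengths of the closed geodesics on a
Weil-Petersson random sphere with $n$ cusps, multiplied by $\sqrt n$,
converge to a Poisson point process. We give a short proof. Cayley's
formula for trees evaluates the sum over all topological types of
multicurves as a single convolution, whose limit is found by dominated
convergence. We also correct the closed form of the intensity, which is
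$\frac{j_0^2-4}{8\pi^2}\,x\,\mathrm{d}x$ with $j_0$ the first positive
zero of the Bessel function $J_0$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Overview of main results}

A typical hyperbolic sphere with $n$ cusps has closed geodesics of length
about $n^{-1/2}$. Hide and Thomas \cite{HT} determined the limiting law
of these lengths, and the purpose of this note is to give a simpler proof
of their theorem.

Let $\mathcal{M}_{0,n}$ be the moduli space of hyperbolic spheres with
$n$ labeled cusps. Write $V_n$ for its Weil-Petersson volume and
$\mathbb{E}_n$ for expectation under the normalized volume. For
$0\le a<b$, let $N_{n,[a,b]}(X)$ be the number of unoriented primitive
closed geodesics on $X\in\mathcal{M}_{0,n}$ whose length lies in
$[a/\sqrt n,\,b/\sqrt n]$. With $J_\nu$ the Bessel functions of the first
kind and $j_0$ the first positive zero of $J_0$, put
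\[
x_0=\tfrac12 j_0J_1(j_0),\qquad \rho=\frac{x_0}{2\pi^2},\qquad
w_m=\frac{V_{m+1}}{m!}\,\rho^{m-1}\quad(m\ge2).
\]

\begin{thm}[Hide--Thomas]\label{thm:main}
Let $[a_1,b_1],\dots,[a_r,b_r]$ be pairwise disjoint intervals with
$0\le a_i<b_i$. As $n\to\infty$, the vector
$\left(N_{n,[a_1,b_1]},\dots,N_{n,[a_r,b_r]}\right)$ converges in
distribution to a vector of independent Poisson variables, the $i$-th of
which has mean $\alpha\,(b_i^2-a_i^2)/2$. Here
\begin{equation}\label{eq:alpha}
\alpha=\sum_{m=2}^{\infty}w_m=\frac{j_0^2-4}{8\pi^2}\approx0.02258 .
\end{equation}
\end{thm}

\begin{rem}\label{rem:constant}
In the arXiv version of \cite{HT}, whose numbering we use, Theorem 1.1 is
printed with the constant
\[
\frac{(j_0\pi)^2}{4}\left(1-\frac{J_3(j_0)}{J_1(j_0)}\right)\approx 8.7997
\]
in place of $\alpha$. The Bessel recurrence gives
$J_3(j_0)=(8/j_0^2-1)J_1(j_0)$, so this number is $4\pi^4\alpha$, and the
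printed value must be corrected. The moment computation in \cite{HT} is
not affected. It arrives at the same series
$\sum w_m=0.0158+0.0033+0.0013+\cdots$, which \cite[Remark 1.2]{HT} names
as the intended constant. The slip occurs when the series is summed: the
factor $2\pi^2$ in \eqref{eq:integral} below is put on the wrong side of
the equation.
\end{rem}

As in \cite{MP,HT}, Mirzakhani's integration formula reduces the $k$-th
factorial moment to a sum $W_{n,k}$ of products of volumes, with one term
for each topological type of $k$ disjoint curves. Estimating this sum is
the main difficulty. Our observation is that it can be computed exactly.
On a sphere the topological types are trees, and the weight of a tree
depends only on its vertex degrees. Cayley's formula counts trees with
given degrees, and it yields
\begin{equation}\label{eq:key}
\frac{W_{n,k}}{V_n}=\frac{n(n+1)\cdots(n+k-1)}{(k+1)\,w_{n-1}}
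\sum_{\substack{m_0+\dots+m_k=n+k-1\\ m_0,\dots,m_k\ge2}}w_{m_0}\cdots w_{m_k}.
\end{equation}
Since $w_m$ decays like $m^{-5/2}$, the sum is dominated by terms with one
large index, and the right side is asymptotic to $n^k\alpha^k$.

The second Poisson theorem of Hide and Thomas \cite[Theorem 1.7]{HT}
follows with little extra work. Say that a simple closed curve \emph{cuts
off $c$ cusps} if one of its two sides contains exactly $c$ cusps. Let
$N_{n,c,[a,b]}$ count those geodesics counted by $N_{n,[a,b]}$ that cut
off $c$ cusps.

\begin{thm}[Hide--Thomas]\label{thm:marked}
Let $c_1,\dots,c_r\ge2$ be distinct integers and let $0\le a_i<b_i$. As
$n\to\infty$, the vector
$\left(N_{n,c_1,[a_1,b_1]},\dots,N_{n,c_r,[a_r,b_r]}\right)$ converges in
distribution to a vector of independent Poisson variables, the $i$-th of
which has mean $w_{c_i}(b_i^2-a_i^2)/2$.
\end{thm}

\subsection{Relations to existing work}

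The use of factorial moments together with the integration formula goes
back to Mirzakhani and Petri \cite{MP}, who treated closed surfaces of
large genus. Hide and Thomas adapted it to punctured spheres, and Lemma
\ref{lem:moments} below follows these two papers.

The only earlier proof of Theorem \ref{thm:main} that we know is the one
in \cite{HT}. It divides multicurves into nested and unnested ones. The
nested ones are shown to be negligible by bounding the number of gluings
and estimating volume ratios \cite[Section 3.1]{HT}. The sum over the
unnested ones is split into several ranges, with separate treatments of
$k=1$, $k=2$ and $k\ge3$ \cite[Section 3.2]{HT}. Lemmas \ref{lem:exact}
and \ref{lem:convolution} replace both sections, with no division into
cases. We use no statement proved in \cite{HT}. The volume results that we
quote are older and are all needed there too. We do not need the
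comparison of consecutive volumes \cite[Lemma 2.3]{HT}, or the error term
in the asymptotics of $V_n$.

The tools themselves are classical. Sums over the stable trees of genus
zero were studied by Manin \cite{Ma}. Erd\H{o}s and Sz\'ekely \cite{ES}
counted leaf-labeled trees by set partitions, in a form equivalent to the
count used here, and such counts are a version of Lagrange inversion
\cite{Ge}. Lemma \ref{lem:convolution} is the ``one big jump'' principle
for heavy-tailed sequences \cite{CNW}, and we include its proof. Our
contribution is the identity \eqref{eq:key} and its use for these moments.

Among later works on surfaces with many cusps, \cite{HT2} gives large-$n$
asymptotics for volumes with boundary, and \cite{BL,W+} study geodesics
when the genus grows as well. Budd and Curien \cite{BC} find the local and
scaling limits of random punctured spheres. Their trees come from a cut
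locus and differ from the dual trees used below.

\section{Background}

\subsection{Moduli space and multicurves}

Let $V_d(l_1,\dots,l_d)$ be the Weil-Petersson volume of the moduli space
of genus zero hyperbolic surfaces with $d\ge3$ labeled geodesic boundaries
of lengths $l_1,\dots,l_d$, where length zero means a cusp. Thus
$V_d=V_d(0,\dots,0)$. We use the normalization of \cite{Mi07}, in which
$V_3=1$, $V_4=2\pi^2$ and $V_5=10\pi^4$.

Fix a sphere $\Sigma_n$ with $n$ labeled punctures. Mapping classes
preserve the orientation and fix each puncture. A \emph{$k$-multicurve} is
an ordered tuple $\Gamma=(\gamma_1,\dots,\gamma_k)$ of disjoint simple
closed curves, taken up to isotopy, which are pairwise non-isotopic and
each have at least two punctures on either side. Its mapping class group
orbit is denoted $\mathcal{O}_\Gamma$. Every curve separates, so $\Gamma$
cuts $\Sigma_n$ into $k+1$ \emph{pieces}. Each piece is a sphere with at
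least three \emph{holes}, a hole being a puncture or a boundary circle.

By the collar theorem \cite[Chapter 4]{Bu}, there is an absolute constant
$\varepsilon_0>0$ such that on every $X\in\mathcal{M}_{0,n}$ the primitive
closed geodesics of length at most $\varepsilon_0$ are simple and pairwise
disjoint.

\subsection{Mirzakhani's integration formula}

For $\mathbf{l}=(l_1,\dots,l_k)$, let $V(\Gamma,\mathbf{l})$ be the product
over the pieces of their moduli space volumes, where both sides of
$\gamma_j$ are given length $l_j$ and punctures are given length zero.
Write $V(\Gamma)=V(\Gamma,\mathbf{0})$, so that a piece with $d$ holes
contributes the factor $V_d$ to $V(\Gamma)$.

\begin{thm}[{\cite[Theorem 7.1]{Mi07}}]\label{thm:MIF}
For a $k$-multicurve $\Gamma$ and a Borel function
$f:[0,\infty)^k\to[0,\infty)$,
\[
\mathbb{E}_n\sum_{(\beta_1,\dots,\beta_k)\in\mathcal{O}_\Gamma}
f\big(\ell_{\beta_1}(X),\dots,\ell_{\beta_k}(X)\big)
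=\frac1{V_n}\int_{[0,\infty)^k}f(\mathbf{l})\,V(\Gamma,\mathbf{l})\,
l_1\cdots l_k\,\mathrm{d}\mathbf{l},
\]
where $\ell_\beta(X)$ is the length of the geodesic representing $\beta$.
\end{thm}

No symmetry factor appears, because the genus is zero, the curves are
ordered and the punctures are labeled.

\subsection{Volume bounds}

Mirzakhani's bound \cite[Lemma 3.2]{Mi13} (see also
\cite[Proposition 3.1]{MP}) states that
\begin{equation}\label{eq:bound}
V_d\le V_d(l_1,\dots,l_d)\le e^{(l_1+\dots+l_d)/2}\,V_d .
\end{equation}

We also need two consequences of Zograf's recursion \cite{Zo}, due to
Kaufmann, Manin and Zagier \cite{KMZ} and to Manin and Zograf
\cite[Theorem 6.1 and Section 6.3]{MZ}. The volume of $\mathcal{M}_{0,n}$
in \cite{MZ} is $(n-3)!\,V_n/(2\pi^2)^{n-3}$ in our notation. Put
$y_0=j_0^2/4$ and
\begin{equation}\label{eq:h}
h(y)=\sqrt y\,J_1(2\sqrt y)=\sum_{j\ge1}\frac{(-1)^{j-1}y^j}{j!\,(j-1)!}.
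\end{equation}
Then $h'(y)=J_0(2\sqrt y)$, so $h$ increases from $0$ to $x_0$ on
$[0,y_0]$, and $h'(y_0)=0$.

\begin{thm}[\cite{KMZ,MZ}]\label{thm:MZ}
There is a constant $B>0$ with $V_n\sim B\,n!\,n^{-7/2}\rho^{-n}$ as
$n\to\infty$. Moreover, for $0\le x<x_0$,
\[
h^{-1}(x)=\sum_{m\ge2}\frac{V_{m+1}}{(2\pi^2)^{m-2}}\,\frac{x^{m-1}}{(m-1)!}.
\]
\end{thm}

The first statement says that $w_m\sim B\rho^{-2}m^{-5/2}$. In particular
$\alpha=\sum_{m\ge2}w_m$ is finite. The second statement is used only to
put $\alpha$ in closed form.

\section{Poisson Statistics}

Write $(N)_k=N(N-1)\cdots(N-k+1)$, with $(N)_0=1$. We use the following
standard criterion.

\begin{prop}[{Method of factorial moments \cite[Theorem 1.23]{Bo}}]\label{prop:method}
For each $n$, let $Z_{n,1},\dots,Z_{n,r}$ be non-negative integer valued
random variables on a common probability space, and let
$\lambda_1,\dots,\lambda_r>0$. Suppose that
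$\mathbb{E}\prod_i(Z_{n,i})_{k_i}\to\prod_i\lambda_i^{k_i}$ for all
integers $k_1,\dots,k_r\ge0$. Then $(Z_{n,1},\dots,Z_{n,r})$ converges in
distribution to a vector of independent Poisson variables with means
$\lambda_1,\dots,\lambda_r$.
\end{prop}

For $k\ge1$ define
\[
W_{n,k}=\sum_{\mathcal{O}_\Gamma}V(\Gamma),
\]
where the sum runs over all orbits of $k$-multicurves on $\Sigma_n$.

\begin{lem}\label{lem:moments}
Take intervals as in Theorem \ref{thm:main} and integers $k_i\ge0$ with
sum $k\ge1$. As $n\to\infty$,
\[
\mathbb{E}_n\prod_{i=1}^r\big(N_{n,[a_i,b_i]}\big)_{k_i}\sim
\frac{W_{n,k}}{n^kV_n}\prod_{i=1}^r\left(\frac{b_i^2-a_i^2}{2}\right)^{k_i}.
\]
\end{lem}

\begin{proof}
Let $b=\max_i b_i$ and
$Q=\prod_i[a_i/\sqrt n,\,b_i/\sqrt n]^{k_i}\subset[0,\infty)^k$. As the
intervals are disjoint, the product of falling factorials counts ordered
$k$-tuples of distinct primitive closed geodesics with length vector in
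$Q$. When $b/\sqrt n\le\varepsilon_0$, these are exactly the
$k$-multicurves with length vector in $Q$. By Theorem \ref{thm:MIF}, the
expectation equals
\[
\frac1{V_n}\sum_{\mathcal{O}_\Gamma}\int_Q V(\Gamma,\mathbf{l})\,l_1\cdots l_k\,\mathrm{d}\mathbf{l}.
\]
Each $l_j$ occurs twice as a boundary length, so \eqref{eq:bound} gives
$V(\Gamma)\le V(\Gamma,\mathbf{l})\le e^{kb/\sqrt n}\,V(\Gamma)$ for all
$\Gamma$ and all $\mathbf{l}\in Q$. Finally,
$\int_Q l_1\cdots l_k\,\mathrm{d}\mathbf{l}=n^{-k}\prod_i\big((b_i^2-a_i^2)/2\big)^{k_i}$.
\end{proof}

\subsection{Contribution of all multicurves}

We use Cayley's formula in the following form \cite[Chapter 3]{Mo}. Given
$p\ge2$ labeled vertices and positive integers $d_1,\dots,d_p$, the number
of trees on these vertices with degrees $d_1,\dots,d_p$ is
\begin{equation}\label{eq:cayley}
\frac{(p-2)!}{(d_1-1)!\cdots(d_p-1)!}\qquad\text{if }\sum_i(d_i-1)=p-2,
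\end{equation}
and is zero otherwise. Indeed, the Pr\"ufer code is a bijection from trees
to words of length $p-2$ in the vertices, under which a vertex of degree
$d$ appears $d-1$ times.

\begin{lem}\label{lem:exact}
For all $n\ge3$ and $k\ge1$,
\begin{equation}\label{eq:exact}
(k+1)\,W_{n,k}=(n+k-1)!\sum_{\substack{m_0+\dots+m_k=n+k-1\\ m_0,\dots,m_k\ge2}}\;
\prod_{i=0}^k\frac{V_{m_i+1}}{m_i!}.
\end{equation}
Equivalently, \eqref{eq:key} holds.
\end{lem}

\begin{proof}
The \emph{dual tree} of a $k$-multicurve has an inner vertex for each
piece and a labeled leaf for each puncture. Each leaf is joined to the
piece containing it, and an edge numbered $j$ joins the two pieces
bordering $\gamma_j$. A piece with $d$ holes becomes a vertex of degree
$d\ge3$.

Every tree with $n$ labeled leaves, $k+1$ inner vertices of degree at
least three, and numbered inner edges arises in this way, by gluing holed
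spheres along it. Two multicurves lie in the same orbit exactly when their
dual trees are isomorphic with labels and numbers preserved, since such an
isomorphism can be realized by a homeomorphism one piece at a time
\cite[Section 1.3]{FM}.

Now choose one inner vertex and call it $v_0$. For $1\le j\le k$, call
$v_j$ the end of edge $j$ that is farther from $v_0$. This names each
inner vertex once. We obtain an element of the set $\mathcal{T}$ of trees
on the fixed vertex set $\{1,\dots,n\}\sqcup\{v_0,\dots,v_k\}$ in which
$1,\dots,n$ are leaves and every $v_i$ has degree at least three.

Conversely, a tree in $\mathcal{T}$ determines the numbering: edge $j$ is
the first edge on the path from $v_j$ to $v_0$. So it comes from exactly
one orbit. The $k+1$ choices of $v_0$ give different elements of
$\mathcal{T}$, because an automorphism of a finite tree that fixes every
leaf is the identity. Hence
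\[
(k+1)\,W_{n,k}=\sum_{T\in\mathcal{T}}\prod_{i=0}^kV_{\deg_T(v_i)} .
\]
Grouping the trees by the numbers $m_i=\deg_T(v_i)-1$ and applying
\eqref{eq:cayley} with $p=n+k+1$ gives \eqref{eq:exact}.

In each term of \eqref{eq:exact} we have $\sum_i(m_i-1)=n-2$, so the
product equals $\rho^{2-n}w_{m_0}\cdots w_{m_k}$. Dividing by
$V_n=(n-1)!\,\rho^{2-n}w_{n-1}$ gives \eqref{eq:key}.
\end{proof}

For example, \eqref{eq:exact} gives $W_{4,1}=3$ and $W_{5,2}=30$. These
are the $3$ types of curve on $\Sigma_4$ and the $15$ types of pants
decomposition of $\Sigma_5$, the latter with two orderings each.

\begin{lem}\label{lem:convolution}
For fixed $k\ge1$, as $M\to\infty$,
\[
\frac1{(k+1)\,w_M}\sum_{\substack{m_0+\dots+m_k=M\\ m_0,\dots,m_k\ge2}}
w_{m_0}\cdots w_{m_k}\longrightarrow\alpha^k .
\]
\end{lem}

\begin{proof}
Share each term equally among the indices $i$ for which $m_i$ is largest.
By symmetry, the index $0$ receives exactly $1/(k+1)$ of the total. The
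left side is therefore
\[
\sum_{m_1,\dots,m_k\ge2}\theta_M(m_1,\dots,m_k)\,w_{m_1}\cdots w_{m_k},
\]
where $\theta_M$ is defined as follows. Put $m_0=M-m_1-\dots-m_k$. If
$m_0$ is the largest of $m_0,\dots,m_k$, and this value occurs $t$ times,
then $\theta_M=w_{m_0}/(t\,w_M)$. Otherwise $\theta_M=0$.

By Theorem \ref{thm:MZ}, the positive sequence $m^{5/2}w_m$ has a positive
limit. Hence $\theta_M\to1$ for fixed $m_1,\dots,m_k$. Also $\theta_M$ is
bounded by a constant depending only on $k$, because $m_0\ge M/(k+1)$
whenever $\theta_M\ne0$. By dominated convergence, the sum tends to
$\big(\sum_m w_m\big)^k=\alpha^k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Lemma \ref{lem:convolution} to \eqref{eq:key} with $M=n+k-1$. Since
$w_{n+k-1}\sim w_{n-1}$, we get
\begin{equation}\label{eq:limit}
\frac{W_{n,k}}{n^kV_n}\longrightarrow\alpha^k .
\end{equation}
By Lemma \ref{lem:moments}, the joint factorial moments converge to
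$\prod_i\big(\alpha(b_i^2-a_i^2)/2\big)^{k_i}$, and Proposition
\ref{prop:method} gives the Poisson limit.

It remains to sum the series for $\alpha$. Integrating the positive series
in Theorem \ref{thm:MZ} term by term, and then substituting $x=h(y)$, gives
\begin{equation}\label{eq:integral}
2\pi^2x_0\,\alpha=\sum_{m\ge2}\frac{V_{m+1}}{(2\pi^2)^{m-2}}\frac{x_0^m}{m!}
=\int_0^{x_0}h^{-1}(x)\,\mathrm{d}x=\int_0^{y_0}y\,h'(y)\,\mathrm{d}y .
\end{equation}
The series \eqref{eq:h} satisfies $yh''+h=0$, so $yh'$ is the derivative
of $(y-1)h+yh'$. As $h(0)=0$, $h(y_0)=x_0$ and $h'(y_0)=0$, the last
integral equals $(y_0-1)x_0$. Thus
$\alpha=(y_0-1)/(2\pi^2)=(j_0^2-4)/(8\pi^2)$. \qed

\subsection{Proof of Theorem \ref{thm:marked}}

For a tuple $\mathbf{e}=(e_1,\dots,e_k)$ of integers $e_j\ge2$, let
$W_n(\mathbf{e})$ be the part of $W_{n,k}$ coming from orbits in which
$\gamma_j$ cuts off $e_j$ cusps for every $j$. Put
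$w(\mathbf{e})=w_{e_1}\cdots w_{e_k}$.

For $n>2\max_i c_i$, no geodesic is counted by two of the variables
$N_{n,c_i,[a_i,b_i]}$. The proof of Lemma \ref{lem:moments} then applies
to their joint factorial moments with $W_{n,k}$ replaced by
$W_n(\mathbf{e})$, where $\mathbf{e}$ lists each $c_i$ exactly $k_i$
times. By Proposition \ref{prop:method}, it is enough to prove that
$W_n(\mathbf{e})/(n^kV_n)\to w(\mathbf{e})$ for every $\mathbf{e}$.

Let $s=e_1+\dots+e_k$. For a lower bound, keep only the orbits in which
the curves bound disjoint discs containing $e_1,\dots,e_k$ punctures. For
large $n$ there is one such orbit for each choice of these sets of
punctures. Theorem \ref{thm:MZ} gives $V_{n-s+k}/V_n\sim(\rho/n)^{s-k}$, so
\[
\frac{W_n(\mathbf{e})}{n^kV_n}\ge\frac{n!}{(n-s)!}\,\frac{V_{n-s+k}}{n^kV_n}
\prod_{j=1}^k\frac{V_{e_j+1}}{e_j!}\longrightarrow w(\mathbf{e}).
\]

These lower bounds add up to $\alpha^k$, which forces equality. Indeed,
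let $F$ be a finite set of $k$-tuples not containing $\mathbf{e}$. For
large $n$, different tuples in $F\cup\{\mathbf{e}\}$ correspond to disjoint
sets of orbits. By \eqref{eq:limit} and the lower bounds for the tuples in
$F$,
\[
\limsup_{n\to\infty}\frac{W_n(\mathbf{e})}{n^kV_n}\le\alpha^k-\sum_{\mathbf{f}\in F}w(\mathbf{f}).
\]
As $F$ exhausts the tuples other than $\mathbf{e}$, the right side
decreases to $w(\mathbf{e})$. \qed

\end{document}
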